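\documentclass[prd,12pt,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}
\title{Bounding new fundamental fields with the amplitude of the Pulsar Timing Array background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulsar Timing Arrays (PTAs) have found evidence for a Stochastic Gravitational-Wave Background (SGWB), usually attributed to supermassive black hole binaries (SMBHBs).
Searches for scalar or vector charges in this signal have fitted spectral templates, and they either give no upper limit or depend on a model of the binary population.
In this paper, we derive a ceiling on the SGWB from charged binaries that needs no such model.
At leading post-Newtonian order, the characteristic strain in any band obeys
$\int_{f_1}^{f_2}h_c^2\,df\le {\cal A}\,[\ln(f_2/f_1)+1.82]/(3\sqrt{B_*})$,
where $B_*$ is an effective dipole strength and ${\cal A}$ is bounded by the second moment of the local black hole mass function.
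The inequality holds for arbitrary merger trees, mass ratios, redshifts, eccentricity histories and dissipative environments, and the coefficient of the logarithm is optimal.
For circular binaries whose components draw their charges independently from one distribution with bounded density, the low-frequency spectrum is $h_c\propto f^{-1/2}$, instead of the $f^{-1/3}$ known for a fixed charge difference.
With the lower end of the latest NANOGrav amplitude interval and the central values of a recent black hole census, we find $B_*\lesssim2\times10^{-3}$ for one generation of circular mergers, and $B_*\lesssim4\times10^{-2}$ for arbitrary merger trees and eccentricities with the mass loss of nonspinning mergers.
For a common vector charge-to-mass difference, these limits are $|\Delta q|\lesssim0.14$ and $0.6$.
\end{abstract}

\maketitle

\section{Introduction}

Since the observation of GW150914 \cite{LIGO}, gravitational waves (GWs) have been used to look for fields beyond those of general relativity and the Standard Model.
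Pulsar Timing Arrays (PTAs) have extended this search to nanohertz frequencies.
The NANOGrav, EPTA, PPTA and CPTA collaborations see a common signal with the angular correlations of a stochastic gravitational-wave background (SGWB) \cite{NG15,EPTA,PPTA,CPTA}, and a reanalysis with improved noise models has strengthened the evidence \cite{NGCNM}.

The expected sources are supermassive black hole binaries (SMBHBs).
For circular orbits driven by tensor radiation, the characteristic strain is $h_c\propto f^{-2/3}$, and its amplitude is tied to the present density of merger remnants \cite{Phinney}.
The local census of supermassive black holes (SMBHs) therefore limits the SGWB.
This ceiling was computed for one generation of mergers by Zhu, Cui and Thrane \cite{Zhu}, extended to repeated mergers by Sato-Polito, Zaldarriaga and Quataert \cite{SZQ}, and updated by Mingarelli \cite{Mingarelli} with the census of Liepold and Ma \cite{LM}.
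The measured amplitude is within a factor of two of it.
These strain ceilings assume neutral binaries on circular orbits.
Eccentricity moves power to higher harmonics and can raise the strain above the circular value in part of the spectrum \cite{Enoki,Burke}.

SMBHs may also carry scalar charge \cite{Doneva,Silva} or dark vector charge \cite{CMPF}, in which case a binary emits dipole radiation.
Zhang \emph{et al.} \cite{Zhang} added a dipole term $A_{V,S}(f/f_{\rm yr})^{-1}$ to the strain and found that NANOGrav and PPTA data leave $A_{V,S}$ essentially unconstrained.
In their template the orbit shrinks by tensor radiation alone.
The reaction of dipole radiation on the tensor spectrum was included by Cornish \emph{et al.} \cite{Cornish} and Dror \emph{et al.} \cite{Dror}.
The latter obtained $h_c\propto f^{-1/3}$ at low frequency for a fixed charge-to-mass difference $\Delta q$, and estimated that the slope could probe $|\Delta q|\sim1$.
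Cannizzaro, Franciolini and Pani \cite{CFP} fitted a broken power law to the NANOGrav data and found no upper limit on the dipole term.
Chen and Cao \cite{ChenCao} included eccentricity and massive fields in a Bayesian analysis of a simplified population model.
The difficulty with all such fits is that eccentricity and the environment bend the spectrum too.

In this study we use the amplitude instead.
Energy lost to dipole radiation is missing from the tensor background, and the census leaves little energy to spare.
A similar suppression has been used to constrain friction from dark matter solitons \cite{Aghaie}.
We show that for dipole radiation the argument becomes an inequality, Eq.~\eqref{main}, in which the mass ratios, redshifts, merger tree, eccentricities and environment no longer appear.
To our knowledge, it gives the first PTA upper limit on dipole radiation that is independent of these quantities.
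We also show that a spread in the charges changes the low-frequency slope from $-1/3$ to $-1/2$, with an amplitude that saturates the circular ceiling.

The paper has the following plan.
In Sec.~\ref{sec:dipole} we express the SGWB in terms of the census and treat circular orbits.
In Sec.~\ref{sec:ecc} we prove the ceiling for arbitrary eccentricity.
In Sec.~\ref{sec:data} we compare it with published measurements, and we conclude in Sec.~\ref{sec:concl}.
We set $G=c=1$.

\section{SGWB in the presence of dipole radiation reaction}
\label{sec:dipole}

Consider two black holes with masses $m_i$ and charge-to-mass ratios $q_i$ under a massless scalar ($s=0$) or vector ($s=1$) field.
As in the action used in Ref.~\cite{Zhang}, the field couples to the black holes and not to ordinary matter.
It perturbs the metric only at second order, so pulsars respond to the tensor waves, and $h_c$ denotes the tensor strain.
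We normalize the charges so that the total attraction is ${\cal G}m_1m_2/r^2$, with ${\cal G}=1+(-1)^sq_1q_2>0$.
An extremal Reissner--Nordstr\"om black hole then has $|q|=1$.\footnote{The charges in the flux formula of Ref.~\cite{Zhang} are half of ours.}

Let $M=m_1+m_2$, $\mu=m_1m_2/M$ and $\Delta q=q_1-q_2$.
An orbit with semimajor axis $a$, eccentricity $e$ and frequency $F=\omega/2\pi$ has energy $-\mu v^2/2$, where
\begin{equation}
v=\omega a=(2\pi{\cal G}MF)^{1/3}.
\label{kepler}
\end{equation}
At leading order, the tensor power in the harmonic $nF$ and the total dipole power are \cite{PM,CMV,ChenCao}
\begin{equation}
P_n=\frac{32}{5}\mu^2a^4\omega^6g_n(e),\qquad
P_D=\frac{s+1}{3}\Delta q^2\mu^2a^2\omega^4D(e),
\end{equation}
where the $g_n\ge0$ are the Peters--Mathews functions, with $g_n(0)=\delta_{n2}$.
With $j=\sqrt{1-e^2}$,
\begin{equation}
S_0\equiv\sum_{n\ge1}g_n=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{j^7},\qquad
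D=\frac{1+\frac12e^2}{j^5}.
\label{S0D}
\end{equation}
The ratio of $P_D$ to the tensor power $P_T=\sum_nP_n$ is $BD/(v^2S_0)$, where
\begin{equation}
B=b\,\Delta q^2,\qquad b=\frac{5(s+1)}{96}.
\end{equation}
This $B$ is the usual parameter of dipole emission \cite{BYC}.

The orbit-averaged energy balance is
\begin{equation}
\mu v\,\frac{dv}{dt}=P_T+P_D+P_X,\qquad P_X\ge0,
\label{balance}
\end{equation}
where $P_X$ contains all other losses, such as those to stars, gas, dark matter and other multipoles of the new field.
We assume nothing about $P_X$ except its sign, and nothing about the torque.
Thus $v$ increases with time, and $e$ is an arbitrary function of $v$ that may differ from binary to binary.
As usual, the masses, the charges and the redshift $z$ are held fixed during each inspiral.
Equations \eqref{kepler}--\eqref{balance} imply that the energy $dE_n=P_n\,dt$ emitted in harmonic $n$ satisfies
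\begin{equation}
\frac{dE_n}{nF}\le\pi{\cal G}m_1m_2\,\frac{(2/n)\,g_n}{S_0v^2+DB}\,dv,
\label{single}
\end{equation}
with equality if $P_X=0$.

Let $d{\cal N}$ be the comoving number density of inspirals, accumulated over cosmic time.
The mean background is \cite{Phinney}
\begin{equation}
h_c^2(f)=\frac{4}{\pi f^2}\int\frac{d{\cal N}}{1+z}\,\frac{dE_T}{d\ln f_z},\qquad f_z=(1+z)f,
\end{equation}
where $E_T$ is the tensor energy emitted by one binary.
Equivalently, $h_c^2\,df=(4/\pi)\int d{\cal N}\,dE_T/f_z$, so $h_c^2\,df$ counts gravitons.
Equation \eqref{single} shows that each binary should be weighted by ${\cal G}m_1m_2$.
We define
\begin{equation}
{\cal A}=2\int d{\cal N}\,{\cal G}m_1m_2,\qquad
\langle Y\rangle=\frac{2}{\cal A}\int d{\cal N}\,{\cal G}m_1m_2\,Y .
\end{equation}
We label the stage of the inspiral by the observed frequency of the second harmonic, $\nu=2F/(1+z)$.
Then $v=(\pi M_z\nu)^{1/3}$ with $M_z={\cal G}(1+z)M$, and $dv=v\,d\ln\nu/3$.
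Summing Eq.~\eqref{single} over the harmonics that are observed in a band $[f_1,f_2]$ gives
\begin{equation}
\int_{f_1}^{f_2}h_c^2\,df\le\frac{\cal A}{3}\int_0^\infty\frac{d\nu}{\nu}
\left\langle\frac{2v\,Q}{S_0v^2+DB}\right\rangle,\qquad
Q=\sum_{f_1\le n\nu/2\le f_2}\frac2n\,g_n .
\label{master}
\end{equation}

The prefactor ${\cal A}$ is controlled by the second moment of the present mass function,
\begin{equation}
\Sigma=\int m^2\,\frac{dn_{\rm BH}}{dm}\,dm .
\end{equation}
Suppose that every radiating pair ends up in a black hole of this census, a pair that has not yet merged being counted at its total mass.
Suppose also that masses do not decrease between mergers, and that a merger loses an energy of at most $\kappa\mu$, with $\kappa<1$.
The remnant mass then obeys
\begin{equation}
m_f^2\ge M^2-2\kappa\mu M=m_1^2+m_2^2+2(1-\kappa)m_1m_2 .
\label{tele}
\end{equation}
When Eq.~\eqref{tele} is summed over a merger tree, the squared masses of the intermediate remnants drop out, much as in the area theorem \cite{Hawking}.
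Hence $2(1-\kappa)\int d{\cal N}\,m_1m_2\le\Sigma$ for every tree and every accretion history, and
\begin{equation}
\xi\equiv\frac{\cal A}{\Sigma}\le\frac{{\cal G}_{\max}}{1-\kappa}.
\label{xi}
\end{equation}
The factor ${\cal G}_{\max}$ can be dropped for a conserved vector charge, provided $m^2(1-q^2)$ is nonnegative and does not decrease between mergers.
Indeed, subtracting $(m_fq_f)^2=(m_1q_1+m_2q_2)^2$ from Eq.~\eqref{tele} shows that a merger raises the total of $m^2(1-q^2)$ by at least $2({\cal G}-\kappa)m_1m_2$.
Therefore ${\cal A}\le\Sigma+2\kappa\int d{\cal N}\,m_1m_2\le\Sigma/(1-\kappa)$.

The charges need not be the same in all binaries.
We describe their distribution by one number $B_*$, defined by
\begin{equation}
\frac{1}{\sqrt{B_*}}=\left\langle\,\sup_{w>0}\left\langle\frac{2w}{w^2+B}\right\rangle_{\!M_z}\right\rangle,
\label{Bstar}
\end{equation}
where the inner average is taken at fixed $M_z$.
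The maximum of $2w/(w^2+B)$ is $B^{-1/2}$.
So $B_*=B$ if all binaries have the same $B$, and $B_*\ge B_0$ if they all have $B\ge B_0$.
If instead $\Delta q$ has a bounded density $p(\Delta q|M_z)$, we use
\begin{equation}
\int_{-\infty}^{\infty}\frac{2w\,d\Delta q}{w^2+b\,\Delta q^2}=\frac{2\pi}{\sqrt b}
\label{poisson}
\end{equation}
to obtain $B_*^{-1/2}\le2\pi\langle\sup p\rangle/\sqrt b$.
The integrand of Eq.~\eqref{poisson} concentrates at $\Delta q=0$ as $w\to0$, so equality holds when $p$ is continuous and largest at zero.
For independent Gaussian charges with a common mean and standard deviation $\sigma$, this gives $B_*=b\sigma^2/\pi$.
Here and below, distributions refer to the weighted average $\langle\cdot\rangle_{M_z}$.
The weight and $M_z$ involve the charges only through ${\cal G}=1+O(q^2)$.

For circular orbits, $S_0=D=1$ and only $n=2$ contributes.
Equation \eqref{master} becomes
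\begin{equation}
f\,h_c^2(f)\le\frac{\cal A}{3}\left\langle\frac{2v}{v^2+B}\right\rangle\le\frac{\cal A}{3\sqrt{B_*}},
\qquad v=(\pi M_zf)^{1/3}.
\label{circ}
\end{equation}
The first relation is an equality if all binaries sweep through $f$ with $P_X=0$, which we assume in the rest of this section.
For a fixed $B$ it is the spectrum of Ref.~\cite{Dror}, with $h_c\propto f^{-1/3}$ when $v^2\ll B$.

A continuous distribution of charges behaves differently.
If $p$ is uniformly bounded and continuous at zero, Eq.~\eqref{poisson} and dominated convergence give
\begin{equation}
\lim_{f\to0}f\,h_c^2(f)=\frac{2\pi{\cal A}}{3\sqrt b}\,\langle p(0|M_z)\rangle .
\label{half}
\end{equation}
Thus $h_c\propto f^{-1/2}$ whenever $\langle p(0|M_z)\rangle>0$.
The reason is that the signal comes from the binaries with $|\Delta q|\lesssim v/\sqrt b$, whose share of the population scales as $f^{1/3}$.
When $p$ is largest at zero, the limit equals ${\cal A}/(3\sqrt{B_*})$, so the ceiling \eqref{circ} cannot be lowered.

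If $q_1$ and $q_2$ are independent draws from any one distribution, with characteristic function $\chi$, the slope is restricted at all frequencies.
From $v/(v^2+B)=\int_0^\infty \exp(-vk)\cos(k\sqrt b\,\Delta q)\,dk$ we have
\begin{equation}
\left\langle\frac{2v}{v^2+B}\right\rangle_{\!M_z}=2\int_0^\infty \exp(-vk)\,|\chi(k\sqrt b)|^2\,dk ,
\label{laplace}
\end{equation}
which decreases with $v$.
Hence $fh_c^2$ decreases with $f$.
On the other hand $v^2/(v^2+B)$ is nondecreasing in $v$, so $f^{4/3}h_c^2$ is nondecreasing in $f$.
The local slope $\alpha=d\ln h_c/d\ln f$ and the timing-residual index $\gamma=3-2\alpha$ therefore satisfy
\begin{equation}
-\frac23\le\alpha\le-\frac12,\qquad 4\le\gamma\le\frac{13}{3}.
\label{slope}
\end{equation}
For Gaussian charges, Eq.~\eqref{laplace} gives the closed form
\begin{equation}
f\,h_c^2=\frac{\cal A}{3\sqrt{B_*}}\left\langle \exp(x^2)\,{\rm erfc}\,x\right\rangle,\qquad x=\frac{v}{2\sigma\sqrt b}.
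\label{gauss}
\end{equation}

\section{SGWB in the presence of eccentricity}
\label{sec:ecc}

Eccentricity can weaken the ceiling \eqref{circ} in two ways.
It raises the share of the energy that goes into tensor waves, because $S_0/D$ grows without bound as $e\to1$.
It also lets binaries with $\nu\ll f_1$ radiate into the band.
To control both effects we need the graviton emission rate relative to a circular orbit,
\begin{equation}
S_1(e)=\sum_{n\ge1}\frac2n\,g_n(e).
\end{equation}
We first show that, for all $0\le e<1$,
\begin{equation}
S_1\le D\le S_0,\qquad S_0S_1^2\le\frac{16}{3}D^3,\qquad 2g_1\le\frac{D}{24}.
\label{ineq}
\end{equation}
These relations are immediate at $e=0$, and $D\le S_0$ follows from Eq.~\eqref{S0D}.
For the others, take $0<e<1$.

In units of $a$, the complex position in the orbital plane is $Z=\cos\psi-e+ij\sin\psi$, where $\psi$ is the eccentric anomaly and $\ell=\psi-e\sin\psi$ is the mean anomaly.
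Write $Z^2=\sum_kc_k\exp(ik\ell)$ and $|Z|^2=\sum_kd_k\exp(ik\ell)$.
The coefficients are real.
The quadrupole formula reads
$P_T=\frac15\mu^2a^4\omega^6\,\overline{\frac12|\partial_\ell^3Z^2|^2+\frac16(\partial_\ell^3|Z|^2)^2}$,
where the bar is the orbital average, so
\begin{equation}
g_n=\left(\frac n2\right)^6\left(c_n^2+c_{-n}^2+\frac23d_n^2\right).
\label{gn}
\end{equation}
The angular momentum flux is $\frac15\mu^2a^4\omega^5\,{\rm Im}\,\overline{(\partial_\ell^2Z^2)^*\,\partial_\ell^3Z^2}$.
Its known value \cite{Peters} gives
\begin{equation}
\sum_{n\ge1}\left(\frac n2\right)^5\left(c_n^2-c_{-n}^2\right)=\frac{1+\frac78e^2}{j^4}.
\end{equation}
It follows that
\begin{equation}
S_1=\frac{1+\frac78e^2}{j^4}+\sum_{n\ge1}\left(\frac n2\right)^5\left(2c_{-n}^2+\frac23d_n^2\right).
\label{S1split}
\end{equation}

For $k\neq0$, integration by parts shows that the $k$th Fourier coefficient of $\exp(im\psi)$ is $(m/k)J_{k-m}(ke)$.
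With all Bessel functions evaluated at $ne$,
\begin{align}
n\,c_{\pm n}&=\frac{(1\pm j)^2}{2}J_{n-2}-e(1\pm j)J_{n-1}+e(1\mp j)J_{n+1}-\frac{(1\mp j)^2}{2}J_{n+2},\label{cn}\\
n\,d_n&=\frac{e^2}{2}(J_{n-2}-J_{n+2})-e(J_{n-1}-J_{n+1}).
\end{align}
The first positive zero of $J_n$ exceeds $n$, so $J_n(ne)>0$ and we may define $y=eJ_n'(ne)/J_n(ne)$.
The recurrence relations give
\begin{equation}
J_{n\mp1}=\frac{1\pm y}{e}J_n,\qquad
J_{n\mp2}=\left[\frac{2(1\mp1/n)(1\pm y)}{e^2}-1\right]J_n .
\end{equation}
Substituting these, we find
\begin{equation}
d_n=-\frac{2J_n}{n^2},\qquad
c_{-n}=\frac{2J_n}{n^2}\left(\frac{2\eta}{\delta}-1\right),\qquad
\eta\equiv y-j,\quad \delta\equiv\frac{e^2}{j(1+nj)} .
\label{cminus}
\end{equation}

We claim that $0<\eta<\delta$.
Bessel's equation gives $e\,dy/de=n(j^2-y^2)$, or
\begin{equation}
e\frac{d\eta}{de}=\frac{e^2}{j}-n\eta(2j+\eta).
\label{riccati}
\end{equation}
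For small $e$ we have $\eta=e^2/[2(n+1)]+O(e^4)$ and $\delta=e^2/(n+1)+O(e^4)$, so the claim holds there.
Suppose that it first fails at some $e<1$.
If $\eta=0$ at that point, then $d\eta/de\le0$, while Eq.~\eqref{riccati} gives $e\,d\eta/de=e^2/j>0$.
If $\eta=\delta$, then $d\eta/de\ge d\delta/de$.
But Eq.~\eqref{riccati} gives $e\,d\eta/de=\delta(1-nj-n\delta)<\delta$, while $e\,d\delta/de\ge2\delta$ because $j$ decreases with $e$.
Both cases are impossible, which proves the claim.
By Eq.~\eqref{cminus},
\begin{equation}
|c_{-n}|\le|d_n| .
\label{cd}
\end{equation}

The sum in Eq.~\eqref{S1split} is therefore at most $\frac13\sum_nnJ_n^2$.
Parseval's identity for $1/|Z|=1+2\sum_nJ_n\cos n\ell$ and for its derivative gives the standard sums
\begin{equation}
\sum_{n\ge1}J_n^2=\frac{1-j}{2j}\le\frac{e^2}{2j},\qquad
\sum_{n\ge1}n^2J_n^2=\frac{e^2(1+e^2/4)}{4j^7}.
\end{equation}
The Cauchy--Schwarz inequality then yields
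\begin{equation}
S_1\le\frac{1+\lambda e^2}{j^4},\qquad \lambda=\frac78+\sqrt{\frac{1+e^2/4}{72}}<1.01 .
\end{equation}
Since $j^2(1+e^2/4)\le1$, we have $j\lambda\le7/8+1/\sqrt{72}<1$.
Together with $j\le1-e^2/2$, this gives $j(1+\lambda e^2)\le1+e^2/2$, and hence $S_1\le D$.
Next,
\begin{equation}
\frac{S_0S_1^2}{D^3}\le\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{1+\frac12e^2}
\left(\frac{1+1.01e^2}{1+\frac12e^2}\right)^2\le\frac{425}{144}\,(1.34)^2<\frac{16}{3},
\end{equation}
because both factors increase with $e$.
Finally, for $n=1$ we have $|J_0|,|J_2|\le1$ and $|J_{\pm1}|,|J_3|\le e/2$.
Equations \eqref{cn}, \eqref{cminus} and \eqref{cd} give $|c_1|\le3e$ and $|c_{-1}|\le|d_1|\le e$, so $g_1\le e^2/6$ by Eq.~\eqref{gn}.
Thus $2g_1/D\le e^2j^5/3\le\frac{2}{21}(5/7)^{5/2}<1/24$.
This completes the proof of Eq.~\eqref{ineq}.

We now return to Eq.~\eqref{master}.
Suppose that at a given $\nu$ there are positive numbers $\theta_1$ and $\theta_2$ such that $Q\le\theta_1S_0$ and $Q\le\theta_2D$ for every $e$.
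Then
\begin{equation}
\frac{2vQ}{S_0v^2+DB}\le\frac{2v}{v^2/\theta_1+B/\theta_2}
=\sqrt{\theta_1\theta_2}\,\frac{2w}{w^2+B},\qquad w=v\sqrt{\theta_2/\theta_1}.
\end{equation}
The eccentricity has disappeared from the right side, so it may be correlated with the charges in any way.
At fixed $\nu$, $w$ depends on the binary only through $M_z$.
By Eq.~\eqref{Bstar}, the average in Eq.~\eqref{master} is therefore at most $\sqrt{\theta_1\theta_2/B_*}$.
It remains to integrate $\sqrt{\theta_1\theta_2}$ over $\ln\nu$.
Since $Q=0$ for $\nu>2f_2$, there are three ranges.

For $f_2<\nu\le2f_2$, only $n=1$ can lie in the band.
By Eq.~\eqref{ineq} we may take $\theta_1=\theta_2=1/24$, and this range contributes $(\ln2)/24$.

For $f_1\le\nu\le f_2$, we use $Q\le S_1\le D\le S_0$ and take $\theta_1=\theta_2=1$.
This range contributes $\ln(f_2/f_1)$.

For $\tau\equiv\nu/f_1<1$, every harmonic in the band has $2/n\le\tau$, so $Q\le\tau S_0$.
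Also $Q\le S_1\le D$, and therefore $Q^3\le\tau S_0S_1^2\le(16\tau/3)D^3$.
We take $\theta_1=\tau$ and $\theta_2=\min\{1,(16\tau/3)^{1/3}\}$, and this range contributes
\begin{equation}
\left(\frac{16}{3}\right)^{1/6}\int_0^{3/16}\tau^{-1/3}d\tau+\int_{3/16}^1\tau^{-1/2}d\tau=2-\frac{\sqrt3}{8}.
\end{equation}

Since $2-\sqrt3/8+(\ln2)/24<1.82$, we arrive at the main result,
\begin{equation}
\boxed{\;\int_{f_1}^{f_2}h_c^2(f)\,df\le\frac{\xi\,\Sigma}{3\sqrt{B_*}}\left[\ln\frac{f_2}{f_1}+C\right],\qquad C=1.82,\;}
\label{main}
\end{equation}
with $\xi$ bounded by Eq.~\eqref{xi}.
For circular orbits it holds with $C=0$, by Eq.~\eqref{circ}.
Equation \eqref{half} shows that the coefficient of the logarithm is optimal.
We do not claim that $C$ is optimal.

For the whole inspiral spectrum, eccentricity gives no gain at all.
Taking $f_1=0$ and $f_2=\infty$ in Eq.~\eqref{master} and using $Q=S_1\le D\le S_0$, we get
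\begin{equation}
\int_0^\infty h_c^2\,df\le2{\cal A}\left\langle\int_0^\infty\frac{dv}{v^2+B}\right\rangle
=\pi\,\xi\,\Sigma\,\langle B^{-1/2}\rangle .
\label{total}
\end{equation}
Circular inspirals with $P_X=0$ that start at $v\ll\sqrt B$ and end at $v\gg\sqrt B$ approach equality, so the constant $\pi$ is also optimal.

\section{Data Analysis and Results}
\label{sec:data}

Equation \eqref{main} needs two observational inputs, the census and the strain.
We take both from published fits and perform no new fit to the timing data.

Liepold and Ma \cite{LM} approximate the local mass function by
\begin{equation}
\frac{dn_{\rm BH}}{d\ln m}=\phi\left(\frac{m}{m_s}\right)^{\alpha_s+1}\exp\left[-\left(\frac{m}{m_s}\right)^{\beta_s}\right],
\end{equation}
with central values $\alpha_s=-1.27$, $\beta_s=0.45$, $\phi=10^{-2.00}\,{\rm Mpc}^{-3}$ and $m_s=10^{8.09}M_\odot$.
Its second moment is
\begin{equation}
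\Sigma_0=\frac{\phi\,m_s^2}{\beta_s}\,\Gamma\!\left(\frac{\alpha_s+3}{\beta_s}\right)
=1.67\times10^{15}M_\odot^2\,{\rm Mpc}^{-3},\qquad
\frac{G^2\Sigma_0}{c^3}=3.71\times10^{-38}\,{\rm Hz}.
\end{equation}
The fiducial mass function of Ref.~\cite{SZQ} gives about half of this value and would lead to stronger limits.

The updated NANOGrav analysis \cite{NGCNM} finds $h_c=A_T(f/f_{\rm yr})^{-2/3}$ with $A_T=2.1^{+0.6}_{-0.5}\times10^{-15}$ (median and 90\% interval), where $f_{\rm yr}=1\,{\rm yr}^{-1}$.
We use the band from $f_1=1/T$ to $f_2=14/T$, with $T=16.03$ yr \cite{NG15}.
In this band
\begin{equation}
\int_{f_1}^{f_2}h_c^2\,df=3A_T^2f_{\rm yr}\left[\left(\frac{f_{\rm yr}}{f_1}\right)^{1/3}-\left(\frac{f_{\rm yr}}{f_2}\right)^{1/3}\right]=4.43\,A_T^2f_{\rm yr},
\label{obs}
\end{equation}
which is $6.2\times10^{-37}$ Hz at the median.
If SMBHBs produce the signal, Eq.~\eqref{main} requires
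\begin{equation}
B_*\le B_{\max}=\xi^2\left(\frac{\Sigma}{\Sigma_0}\right)^2\left(\frac{2.1\times10^{-15}}{A_T}\right)^4\times
\begin{cases}
2.8\times10^{-3}, & \text{circular orbits},\\
7.9\times10^{-3}, & \text{any eccentricity}.
\end{cases}
\label{limit}
\end{equation}
The result depends little on the poorly measured upper part of the band.
Keeping only the five lowest frequencies multiplies the two numbers by $0.74$ and $1.17$.

Table~\ref{tab} evaluates Eq.~\eqref{limit} for two values of $\xi$.
If each SMBH has undergone at most one merger, and mass loss and the extra force are neglected as in Refs.~\cite{Zhu,LM}, then $2m_1m_2\le M^2/2$ gives $\xi\le1/2$.
For an arbitrary merger tree we take $\kappa=0.2$, since a neutral, nonspinning, equal-mass binary radiates $4.8\%$ of its mass \cite{Hemberger}.
Equation \eqref{xi} then gives $\xi\le5/4$, either for ${\cal G}\le1$ or for a conserved vector charge.
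Extremal aligned spins radiate about $11.4\%$ \cite{Hemberger}, which corresponds to $\kappa=0.46$ and would multiply $B_{\max}$ in the last two rows by $2.2$.

\begin{table}[h]
\caption{Upper limits from Eq.~\eqref{limit} with $\Sigma=\Sigma_0$.
The value $A_T=1.6\times10^{-15}$ is the lower end of the 90\% interval.
The last column is the corresponding limit on a vector charge-to-mass difference common to all binaries.
At the same $\xi$, the scalar limit is larger by $\sqrt2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccc}
Mergers & Orbits & $B_{\max}$ & $B_{\max}$ & $|\Delta q|_{\max}$\\
 & & $A_T=2.1\times10^{-15}$ & $A_T=1.6\times10^{-15}$ & \\
\hline
One, $\xi=1/2$ & circular & $7.0\times10^{-4}$ & $2.1\times10^{-3}$ & $0.14$\\
One, $\xi=1/2$ & any $e$ & $2.0\times10^{-3}$ & $5.9\times10^{-3}$ & $0.24$\\
Any tree, $\xi=5/4$ & circular & $4.3\times10^{-3}$ & $1.3\times10^{-2}$ & $0.35$\\
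Any tree, $\xi=5/4$ & any $e$ & $1.2\times10^{-2}$ & $3.7\times10^{-2}$ & $0.59$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For Gaussian charges the limit is $\sigma\le\sqrt\pi\,|\Delta q|_{\max}$.
It is $0.25$ in the first row and becomes uninformative in the last.
Little is lost by replacing the true spectrum with the ceiling in the first case: for $\sigma=0.25$, $M_z=3\times10^9M_\odot$ and $f=4$ nHz, the factor $\exp(x^2)\,{\rm erfc}\,x$ in Eq.~\eqref{gauss} is $0.70$.
The measured index is $\gamma=3.5^{+0.7}_{-0.6}$ \cite{NGCNM}.
A fixed $\Delta q$ can lower the predicted index to $11/3$, but Eq.~\eqref{slope} shows that independent, identically distributed charges cannot by themselves take it below $4$.

If a finite share of the binaries has $\Delta q=0$, then $B_*=0$ and Eq.~\eqref{limit} is satisfied trivially.
Equation \eqref{main} still applies to any subpopulation, because a subpopulation has a smaller ${\cal A}$.
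It shows that the binaries with $B\ge B_0$ supply at most a fraction $\sqrt{B_{\max}/B_0}$ of the measured integral \eqref{obs}, whatever produces the rest.

The numerical limits carry uncertainties that the inequality does not.
They use the power-law fit to the strain, and they identify the measured background with the ensemble mean, which neglects the Poisson fluctuations of bright sources.
They also use the central census.
Doubling $\Sigma$, for example because SMBHs are missed or ejected from their hosts, would double $|\Delta q|_{\max}$.
The entries of Table~\ref{tab} are therefore conditional limits and not marginalized credible bounds, and a fit within one particular population model can give a smaller number.

\section{Conclusion}
\label{sec:concl}

Dipole radiation from charged SMBHBs lowers the tensor SGWB, and the local SMBH census limits how much of this loss the population can make up.
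We have expressed this as the ceiling \eqref{main}.
At leading post-Newtonian order it holds for every merger tree, redshift distribution and eccentricity history, and for every environment that removes orbital energy.
The coefficient of its logarithm is optimal, as is the constant in the full-spectrum bound \eqref{total}.
For circular binaries with independently and continuously distributed charges, the ceiling is reached at low frequency, where $h_c\propto f^{-1/2}$.

The two-component fit of Ref.~\cite{Zhang} left the charges unconstrained.
With the inputs of Sec.~\ref{sec:data}, the ceiling gives $B_*\lesssim2\times10^{-3}$ for one generation of circular mergers, and $B_*\lesssim4\times10^{-2}$ for arbitrary merger trees and eccentricities.
The argument does not constrain binaries with equal charge-to-mass ratios, and it does not cover massive fields or environments that add orbital energy.
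Since $B_{\max}\propto\Sigma^2A_T^{-4}$, the limits can be sharpened by better measurements of the amplitude and of the most massive local SMBHs, without resolving the shape of the spectrum.

\end{document}
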